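\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\III}{{\rm III}}

\begin{document}

\title[The phase transition for Gaussian actions on trees]{A short proof of the phase transition for\\ Gaussian actions of groups acting on trees}
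\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arano, Isono and Marrakchi showed that the nonsingular Gaussian actions of a nonelementary discrete group of tree automorphisms pass from type $\III_1$ to type $\rm I$ at the parameter $2\sqrt{2\delta}$, where $\delta$ is the Poincar\'e exponent. We give a short and elementary proof of their theorem. Ergodicity, the Krieger type and strong ergodicity all follow from one Galton--Watson process and one mass transport inequality. The proof gives strong ergodicity, even of the Maharam extension, for every parameter below the critical one.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Gaussian construction turns orthogonal representations into probability measure preserving (pmp) actions. Arano, Isono and Marrakchi \cite{AIM19} extended it to affine isometric actions $\alpha : \Gamma \curvearrowright \cH$ on Hilbert spaces. The result is a nonsingular action, and rescaling the metric of $\cH$ produces a whole family $(\widehat{\alpha}^t)_{t>0}$ of them.

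Their main example comes from trees. A locally finite tree $T$ embeds in a Hilbert space in such a way that its metric becomes the squared distance. Every subgroup $\Gamma < \Aut(T)$ then acts on this space by affine isometries. The behaviour of $\widehat{\alpha}^t$ is governed by the \emph{Poincar\'e exponent}
$$ \delta = \inf \Big\{ s>0 \;\Big|\; \sum_{g \in \Gamma} e^{-s d(o,go)} < +\infty \Big\},$$
which is independent of the vertex $o$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{letterthm} \label{main}
Let $\Gamma$ be a nonelementary discrete group of automorphisms of a locally finite tree $T$, with affine isometric action $\alpha$ and Poincar\'e exponent $\delta$. Then $\delta \in \,]0,+\infty]$ and the Gaussian actions behave as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
Parameter & The action $\widehat{\alpha}^t$ \\
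\hline
$0<t<2\sqrt{2\delta}$ & is ergodic and of type $\III_1$. \\
$t>2\sqrt{2\delta}$ & has a fundamental domain, so is of type $\rm I$ and not ergodic.
\end{tabular}
\end{center}
In addition:
\begin{enumerate}[\rm (i)]
\item When $\delta$ is finite, distinct parameters in $]0,2\sqrt{2\delta}]$ give non-conjugate actions.
\item For every $0<t<2\sqrt{2\delta}$, the action $\widehat{\alpha}^t$ is strongly ergodic, hence nonamenable.
\end{enumerate}
\end{letterthm}

This is \cite[Theorem A]{AIM19}, except that (ii) is obtained there only for small $t$. As in that theorem, the type at $t=2\sqrt{2\delta}$ is not determined. The first line of the table and item (ii) both come from a single statement.

\begin{letterthm} \label{strong}
Keep these assumptions and take $0<t<2\sqrt{2\delta}$. Let $\Gamma \curvearrowright \Omega$ be the Maharam extension of $\widehat{\alpha}^t$ and let $\Gamma \curvearrowright (Y,\eta)$ be any pmp action. For every almost invariant sequence $(F_j)$ in $\rL^\infty(\Omega \times Y)$, there is a bounded sequence $(f_j)$ in $\rL^\infty(Y)$ such that $F_j-f_j \to 0$ in measure.
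\end{letterthm}

\begin{rem} \label{stable}
Taking a constant sequence, we see that every invariant function on $\Omega \times Y$ lies in $\rL^\infty(Y)$. So $\Omega \times Y$ is ergodic whenever $Y$ is. In other words $\widehat{\alpha}^t$ is weakly mixing of stable type $\III_1$, a refinement also proved in \cite{AIM19}.
\end{rem}

The proof in \cite{AIM19} first finds a subgroup that has almost the same exponent as $\Gamma$ and preserves a small subtree. This takes Patterson--Sullivan theory, the existence of uniform tree lattices and a theorem on exponents of co-amenable subgroups. Recurrence of the subgroup comes from the Lyons--Pemantle theorem \cite{LP92}. Type $\III_1$ is then derived from the Schmidt--Walters theorem \cite{SW82}, the recurrence of Maharam extensions and a computation of intersections of subalgebras of the modular bundle. Strong ergodicity needs a further spectral gap argument.

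We use none of these results. The Maharam extension is simply the space of functions $h : T \to \R$, with the law of a tree-indexed random walk (Section \ref{sec model}). In place of the subgroup we use a free \emph{semigroup}, which the pigeonhole principle provides, and in place of the invariant subtree we use a percolation cluster. When $t^2<8\delta$, a Galton--Watson process shows that $h \geq 0$ at many points of the semigroup orbit in this cluster (Section \ref{sec trees}). A mass transport inequality then prevents almost invariant functions from depending on the values of $h$ outside the cluster (Section \ref{sec strong}).

Several ideas come from earlier work. From \cite{AIM19} we keep the plan of confining invariant functions to subtrees. The short arguments for dissipativity (which goes back to \cite{VW18}) and for item (i) are also theirs, rewritten in our coordinates. Free semigroups of large exponent are a known tool \cite{BJ97,Ya19}. Embedded Galton--Watson processes are classical for branching random walks \cite{Bi76}, and recurrence of tree-indexed Markov chains was studied in \cite{BP94}. Section \ref{sec strong} is inspired by the work of Chifan and Ioana on subrelations of Bernoulli actions \cite{CI10} and by that of Adams and Lyons on amenability and trees \cite{AL91}. The measure $q$ used there is the Shapley decomposition of the variance \cite{Ow14}; compare \cite{KT08}.

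The closest later papers are \cite{MV20} and \cite{Be22}. Marrakchi and Vaes \cite{MV20} treat non-mixing linear parts and study amenability further, and we claim no novelty for nonamenability. Berendschot \cite{Be22} extends the phase transition to generalized Bernoulli actions on trees, and also uses a random resampling of coordinates. We have not found strong ergodicity on the whole interval $]0,2\sqrt{2\delta}[$ in the literature.

\subsection*{Conventions}
We identify $T$ with its vertex set, and write $E$ and $\vec{E}$ for the sets of unoriented and oriented edges. \emph{Discrete} means that the vertex stabilizers $\Gamma_v$ are finite. \emph{Nonelementary} means that $\Gamma$ contains two hyperbolic elements whose axes have no common end; for discrete groups this agrees with the other usual definitions.

Functions are real valued and $\Gamma$ acts on them by $gF=F \circ g^{-1}$. Convergence in measure refers to any probability measure in the given measure class. A sequence $(F_j)$ is \emph{almost invariant} if it is uniformly bounded and $gF_j-F_j \to 0$ in measure for all $g \in \Gamma$. An action is \emph{strongly ergodic} if each such sequence differs from a sequence of constants by a sequence tending to $0$ in measure. It is ergodic of type $\III_1$ exactly when its Maharam extension is ergodic.

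Apart from basic measure theory, we use Kolmogorov's $0$-$1$ law and the fact that a Galton--Watson process with bounded offspring of mean $>1$ tends to infinity with positive probability \cite[Chapter I]{AN72}. For the words ``hence nonamenable'' in (ii), we use the standard fact that an amenable ergodic action of a countable group on a nonatomic space is never strongly ergodic \cite{CFW81,Sc80}.

\section{The Gaussian action and its Maharam extension} \label{sec model}

\subsection{Height functions}
We first recall the action $\widehat{\alpha}^t$. Fix a root $o \in T$ and put $|v|=d(o,v)$. Let $\widehat{\cH}$ be the space of all functions on $\vec{E}$ that change sign when an edge is reversed. It has one coordinate per unoriented edge, and we give it the standard Gaussian product measure. Let $\cH \subset \widehat{\cH}$ be the corresponding $\ell^2$-space.

Let $\sigma_v(e)$ be $1$ or $-1$ according to whether $e$ points away from $v$ or not. Then $\iota(v)=\frac12(\sigma_o-\sigma_v)$ is the embedding of $T$ in $\cH$ with $\|\iota(v)-\iota(v')\|^2=d(v,v')$. The affine action is $\alpha_g(\zeta)=g\zeta+\iota(go)$, and the Gaussian action is
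$$\widehat{\alpha}^t_g(\varphi)=g\varphi+t\,\iota(go), \qquad \varphi \in \widehat{\cH}.$$

Now let $\Omega=\R^T$ be the space of all functions $h: T \to \R$, with the action $(gh)(v)=h(g^{-1}v)$, and let $X$ be its quotient by the constants. A point of $X$ is the same thing as its family of \emph{increments} $dh(v,v')=h(v')-h(v)$, which is an element of $\widehat{\cH}$. Put $\gamma=\cN(-t^2/2,t^2)$. Let $\mu_v$ be the probability measure on $X$ for which the increments along the edges pointing away from $v$ are independent with law $\gamma$. We write $\mu=\mu_o$, or $\mu^t$ when the parameter matters. Identifying $\Omega$ with $X \times \R$ through the coordinate $s=h(o)$, we define
$$ m = \mu \otimes e^{-s} \rd s, \qquad \text{so that} \quad m\{h(o) \geq 0\}=1.$$

\begin{prop} \label{model}
The action $\Gamma \curvearrowright (X,\mu)$ is conjugate to $\widehat{\alpha}^t$, and
\begin{equation} \label{RN}
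\frac{\mathrm{d} g_*\mu}{\mathrm{d} \mu}(h)=e^{h(go)-h(o)}.
\end{equation}
Its Maharam extension is $\Gamma \curvearrowright (\Omega,m)$. The measure $m$ is $\Gamma$-invariant and does not depend on the root.
\end{prop}
\begin{proof}
The formula $dh=t\varphi-\frac{t^2}{2}\sigma_o$ defines a measure preserving bijection from $\widehat{\cH}$ to $(X,\mu)$. It is equivariant because
$$ g\big(t\varphi-\tfrac{t^2}{2}\sigma_o\big)=t\,g\varphi-\tfrac{t^2}{2}\sigma_{go}=t\big(g\varphi+t\,\iota(go)\big)-\tfrac{t^2}{2}\sigma_o.$$
Passing from $\mu$ to $\mu_v$ only changes the law of the increments along $[o,v]$, from $\gamma$ to $\cN(t^2/2,t^2)$. The density of the latter law with respect to $\gamma$ is $x \mapsto e^x$. Hence $\mu_v=e^{h(v)-h(o)}\mu$, and \eqref{RN} follows since $g_*\mu=\mu_{go}$.

The same formula reads $e^{-h(v)}\mu_v=e^{-h(o)}\mu$. So $m$ does not depend on the root, and is therefore invariant. Finally, $g$ adds $h(g^{-1}o)-h(o)=\log (\mathrm{d} g^{-1}_*\mu/\mathrm{d}\mu)$ to the coordinate $s$, which is the definition of the Maharam extension.
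\end{proof}

\subsection{Dissipativity}

\begin{prop} \label{dissipative}
If $t^2>8\delta$, then $\Gamma \curvearrowright (X,\mu)$ has a fundamental domain.
\end{prop}
\begin{proof}
Since $\int e^{x/2} \rd\gamma(x)=e^{-t^2/8}$, we have
$$ \int_X \sum_{g \in \Gamma} e^{(h(go)-h(o))/2} \rd \mu=\sum_{g \in \Gamma} e^{-t^2|go|/8}<+\infty.$$
So $h$ almost surely attains its maximum on the orbit $\Gamma o$. It does so at a single vertex, because distinct vertices almost surely have distinct heights. If $A$ is the event that this vertex is $o$, the sets $gA$, $g \in \Gamma/\Gamma_o$, partition $X$ up to a null set.

The action is essentially free: each $g \neq 1$ moves some oriented edge $e$, and $dh(e) \neq dh(ge)$ almost surely. A Borel transversal for the action of the finite group $\Gamma_o$ on $A$ is therefore a fundamental domain.
\end{proof}

\section{Free semigroups and branching processes} \label{sec trees}

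\subsection{A large free semigroup}
For $v \in T$, let $T_v=\{x \in T \mid v \in [o,x]\}$. If $go \neq o$, let $g^+$ and $g^-$ be the neighbours of $o$ on $[o,go]$ and on $[o,g^{-1}o]$. Then $g$ maps the edge $\{o,g^-\}$ to the last edge of $[o,go]$. This has two consequences. First,
\begin{equation} \label{shadow}
g(T \setminus T_{g^-})=T_{go}.
\end{equation}
Second, if $g^- \neq k^+$ then the path $[o,go] \cup g[o,ko]$ does not backtrack, so
\begin{equation} \label{concat}
[o,gko]=[o,go] \cup g[o,ko], \qquad (gk)^+=g^+, \qquad (gk)^-=k^-.
\end{equation}

\begin{lem} \label{root}
For a suitable root $o$, there are distinct neighbours $c_1,c_2,c_3$ of $o$ and elements $k_1,k_2,k_3 \in \Gamma$ with $k_i^+=k_i^-=c_i$. Moreover $\delta>0$.
\end{lem}
\begin{proof}
Let $u_1,u_2 \in \Gamma$ be hyperbolic with no common end. Let $o$ be the centre of the tripod spanned by the attracting ends of $u_1$, $u_1^{-1}$ and $u_2$, and let $c_1,c_2,c_3$ be its neighbours on the three legs. Each of the two axes has bounded projection on the other. So for large $N$ the axes of
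$$k_1=u_1^Nu_2u_1^{-N}, \qquad k_2=u_1^{-N}u_2u_1^N, \qquad k_3=u_2^Nu_1u_2^{-N}$$
lie in $T_{c_1}$, $T_{c_2}$ and $T_{c_3}$ respectively. Both paths $[o,k_i^{\pm1}o]$ begin by going to the axis of $k_i$, so $k_i^\pm=c_i$.

By \eqref{concat}, the $2^\ell$ words of length $\ell$ in the two letters $k_1k_3$ and $k_2k_3$ send $o$ to distinct vertices. These lie at distance $O(\ell)$ from $o$, so $\delta>0$.
\end{proof}

We fix this root from now on.

\begin{lem} \label{semigroup}
Let $0<\beta<\delta$. For infinitely many $n$, there are neighbours $a \neq b$ of $o$ and a finite set $B \subset \Gamma$ with $|B| \geq e^{\beta n}$ such that:
\begin{enumerate}[\rm (i)]
\item $|go|=n$, $g^+=a$ and $g^-=b$ for all $g \in B$;
\item the maps $g \mapsto go$ and $g \mapsto g^{-1}o$ are injective on $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\beta<\beta'<\delta$. For infinitely many $n$, the finite set $\{g \mid |go|=n\}$ has at least $e^{\beta' n}$ elements. A proportion at least $\deg(o)^{-2}$ of them have the same pair $(g^+,g^-)=(a,b)$. If $a=b$, multiply these on the right by some $k_i$ with $c_i \neq a$. By \eqref{concat}, this increases $n$ by $|k_io|$ and replaces $b$ by $c_i$. To get (ii), keep only one element in each double coset $\Gamma_o g \Gamma_o$. This loses a factor at most $|\Gamma_o|^2$. For large $n$, all these constants are absorbed by $e^{(\beta'-\beta)n}$.
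\end{proof}

For $\ell \geq 1$, let $B^\ell$ be the set of products $w=g_1 \cdots g_\ell$ of elements of $B$, and let $B^{-\ell}$ be the set of their inverses. By \eqref{concat}, we have $w^+=a$ and $w^-=b$, and $[o,wo]$ passes through each $g_1\cdots g_jo$ at distance $jn$ from $o$. So the vertex $wo$ determines the letters $g_1,\dots,g_\ell$. As all these vertices are at the same distance from $o$, \eqref{shadow} shows that
\begin{equation} \label{disjoint}
\text{the sets } w(T \setminus T_b)=T_{wo}, \; w \in B^\ell, \text{ are pairwise disjoint.}
\end{equation}
The same holds for $B^{-\ell}$, with $a$ and $b$ exchanged.

\subsection{Returns along open paths}
Let $\mathbb{P}_p$ be the measure on $\{0,1\}^E$ for which the edges are independently \emph{open} with probability $p$ and \emph{closed} otherwise. It is $\Gamma$-invariant. Given $B$ as above, $h \in \Omega$ and $\omega \in \{0,1\}^E$, put
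$$ N^\pm_\ell(h,\omega)=\big|\{ w \in B^{\pm \ell} \mid [o,wo] \text{ is open and } h(wo) \geq 0\}\big|.$$

\begin{prop} \label{branching}
Suppose that $0<t^2<8\delta$. We can choose $p \in \,]0,1[$, the data $a,b,B$ of Lemma \ref{semigroup}, a vertex $c \in \{c_1,c_2,c_3\}$ and a Borel set $W \subset \{0,1\}^E$ with $\mathbb{P}_p(W)>0$ so that, for every $\omega \in W$:
\begin{enumerate}[\rm (i)]
\item the edge $\{o,c\}$ is closed;
\item for $m$-almost every $h$, both $N_\ell^+(h,\omega)$ and $N_\ell^-(h,\omega)$ tend to $+\infty$ with $\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $p$ and $\beta$ with $t^2/8-\log p<\beta<\delta$. Take $n,a,b,B$ from Lemma \ref{semigroup}, and $c=c_i \notin \{a,b\}$. We work on $(X \times \{0,1\}^E,\mu \otimes \mathbb{P}_p)$.

Let $w$ be a possibly empty word in $B$ and let $g \in B$. Call $wg$ a \emph{child} of $w$ if $[wo,wgo]$ is open and $h(wgo)-h(wo) \geq 1$. The children of $w$ depend only on the edges in the first $n$ levels of $T_{wo}$. These sets of edges are disjoint for distinct words, and the law of the number of children does not depend on $w$. So the descendants of the empty word form a Galton--Watson process. By the Gaussian tail estimate, its mean is
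$$ |B| \, p^n \; \mathbb{P}\big(\cN(-nt^2/2,nt^2) \geq 1\big) \geq \exp\big( n(\beta+\log p-t^2/8)-O(\sqrt{n})\big).$$
We fix $n$ so large that this exceeds $1$. The same construction applies to $B^{-1}$.

The two processes use only the edges of $\{o\} \cup T_a$ and of $\{o\} \cup T_b$ respectively. They are therefore independent of each other and of the edge $\{o,c\}$. So, with positive probability, this edge is closed and both processes tend to infinity. A descendant $w$ in generation $\ell$ satisfies $h(wo)-h(o) \geq \ell$. Hence in that case, for both signs and all $r \in \N$,
\begin{equation} \label{tail}
\lim_{\ell \to \infty} \big|\{w \in B^{\pm\ell} \mid [o,wo] \text{ is open and } h(wo)-h(o) \geq r\}\big|=+\infty.
\end{equation}

Changing finitely many increments changes $h-h(o)$ by a bounded function. So for fixed $\omega$, the event that \eqref{tail} holds for both signs and all $r$ is a tail event of the increments. Its $\mu$-measure is $0$ or $1$. Let $W$ be the set of $\omega$ for which this measure is $1$ and $\{o,c\}$ is closed. By Fubini's theorem $\mathbb{P}_p(W)>0$, and (ii) follows by taking $r \geq -h(o)$.
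\end{proof}

\section{Strong ergodicity and Krieger type} \label{sec strong}

In the next two subsections we assume $0<t^2<8\delta$ and keep the data of Proposition \ref{branching}. We also fix a pmp Borel action $\Gamma \curvearrowright (Y,\eta)$. The group acts diagonally on
$$ (Z,M)=(\Omega \times Y \times \{0,1\}^E, \; m \otimes \eta \otimes \mathbb{P}_p)$$
and preserves $M$. Points of $Z$ are written $z=(h,y,\omega)$.

\subsection{Resampling outside the cluster}
Let $K(\omega)$ be the open cluster of $o$, and equip $\R^{\vec{E}}$ with the product measure $\nu=\gamma^{\otimes \vec{E}}$. For $\xi \in \R^{\vec{E}}$, let $h^{\omega,\xi} \in \Omega$ be the function that equals $h$ on $K(\omega)$ and has increment $\xi_e$ along every edge $e$ that points away from $o$ and is not contained in $K(\omega)$. For fixed $\omega$, the map $(h,\xi) \mapsto h^{\omega,\xi}$ sends $m \otimes \nu$ to $m$ and does not change $h(o)$.

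For a bounded Borel function $F$ on $\Omega \times Y$, define $F^z \in \rL^2(\nu)$ by
$$F^z(\xi)=F(h^{\omega,\xi},y).$$
Suppose that $[o,go]$ is open. Then $o$ and $go$ have the same cluster, and an edge not contained in it points away from $o$ if and only if it points away from $go$. Hence $g^{-1}(h^{\omega,\xi})=(g^{-1}h)^{g^{-1}\omega,\,g^{-1}\xi}$, which gives
\begin{equation} \label{equivariance}
(gF)^z=g\big(F^{g^{-1}z}\big) \qquad \text{whenever } [o,go] \text{ is open.}
\end{equation}

We want to show that $\Var(F^z)$ is small when $F$ is almost invariant. To do so, we spread this variance over the tree.

\begin{lem} \label{variance}
To each $f \in \rL^2(\nu)$ one can associate a positive measure $q(f,\cdot)$ on $T$, of total mass $\Var(f)$, such that for all $D \subset T$:
\begin{enumerate}[\rm (i)]
\item $q(gf,gD)=q(f,D)$ for all $g \in \Gamma$;
\item $|q(f,D)-q(f',D)| \leq \|f-f'\|_2 \, (\|f\|_2+\|f'\|_2)$.
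\end{enumerate}
\end{lem}
\begin{proof}
Take an orthonormal basis $\psi_0=1,\psi_1,\psi_2,\dots$ of $\rL^2(\gamma)$. The products $\psi_\kappa(\xi)=\prod_e \psi_{\kappa(e)}(\xi_e)$, for finitely supported $\kappa : \vec{E} \to \N$, form an orthonormal basis of $\rL^2(\nu)$, and $g\psi_\kappa=\psi_{g\kappa}$. Put
$$ q(f,D)=\sum_{\kappa \neq 0} \frac{|\{e \in \supp \kappa \mid e \text{ starts in } D\}|}{|\supp \kappa|} \, \langle f,\psi_\kappa\rangle^2.$$
This is a measure of mass $\Var(f)$, and it satisfies (i). Item (ii) holds because $q(\cdot,D)^{1/2}$ is a seminorm dominated by $\|\cdot\|_2$.
\end{proof}

\subsection{The mass transport inequality}
The sets in \eqref{disjoint} have to share a total mass of at most $1$. The next proposition is this observation, integrated over $Z$. We write $N_\ell=\min(N^+_\ell,N^-_\ell)$.

\begin{prop} \label{transport}
For every Borel function $F : \Omega \times Y \to [-1,1]$ and every $\ell \geq 1$,
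$$ \int_Z \Var(F^z) \, N_\ell(z) \rd M(z) \leq 2+2\sum_{w \in B^\ell \cup B^{-\ell}} \big\|(wF-F)1_{\{h(o) \geq 0\}}\big\|_{\rL^2(m \otimes \eta)}.$$
\end{prop}
\begin{proof}
Put $U=T \setminus T_b$. If $[o,wo]$ is open, then \eqref{equivariance} and Lemma \ref{variance} give
$$ q(F^{w^{-1}z},U)=q((wF)^z,wU) \leq q(F^z,wU)+2\|(wF-F)^z\|_2.$$
By \eqref{disjoint}, we have $\sum_{w \in B^\ell} q(F^z,wU) \leq \Var(F^z) \leq 1$. Hence
$$ \sum_{w \in B^\ell} 1_{\{[o,wo] \text{ open}\}} \; q(F^{w^{-1}z},U) \leq 1+2\sum_{w \in B^\ell} \|(wF-F)^z\|_2.$$
We integrate over the set $\{h(o) \geq 0\}$, which has $M$-measure $1$. On the left, replace $z$ by $wz$ in the term indexed by $w$. The two conditions on $z$ become ``$[o,w^{-1}o]$ is open'' and ``$h(w^{-1}o) \geq 0$'', and the number of $w \in B^\ell$ that satisfy them is $N_\ell^-(z)$. On the right, use the Cauchy--Schwarz inequality and the fact that resampling preserves $m$ and $h(o)$. We obtain
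$$ \int_Z q(F^z,T \setminus T_b) \, N_\ell^-(z) \rd M \leq 1+2\sum_{w \in B^\ell} \big\|(wF-F)1_{\{h(o) \geq 0\}}\big\|_{\rL^2(m \otimes \eta)}.$$
The same argument applied to $B^{-1}$ gives this inequality with $T_a$, $N_\ell^+$ and $B^{-\ell}$ in place of $T_b$, $N_\ell^-$ and $B^\ell$. Since $T_a \cap T_b=\emptyset$, we have $\Var(F^z) \leq q(F^z,T \setminus T_a)+q(F^z,T \setminus T_b)$. It remains to add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We may assume that the $F_j$ are Borel and that $|F_j| \leq 1$. Let $\lambda$ be the probability measure $\mu \otimes \cN(0,1) \otimes \eta$ on $\Omega \times Y=X \times \R \times Y$. It is equivalent to $m \otimes \eta$, and $\lambda \leq m \otimes \eta$ because $e^{-s^2/2} \leq \sqrt{2\pi}\,e^{-s}$.

By almost invariance and Proposition \ref{transport}, $\limsup_j \int \Var(F_j^z) N_\ell \rd M \leq 2$ for each $\ell$. So for every $R>0$,
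$$ \limsup_j \int_{\Omega \times Y \times W} \Var(F_j^z) \rd(\lambda \otimes \mathbb{P}_p) \leq \frac{2}{R}+(\lambda \otimes \mathbb{P}_p)\{\omega \in W, \; N_\ell<R\}.$$
The last term tends to $0$ as $\ell \to \infty$, by Proposition \ref{branching}. Letting $R \to \infty$, we see that the left hand side is $0$.

Put $D=T \setminus T_c$ and let $G_j=\mathbb{E}_\lambda\big(F_j \;\big|\; h|_D,y\big)$. For $\omega \in W$ we have $K(\omega) \subset D$, and therefore
$$ \int_{\Omega \times Y} \Var(F_j^z) \rd\lambda=\big\|F_j-\mathbb{E}_\lambda\big(F_j \;\big|\; h|_{K(\omega)},y\big)\big\|^2_{\rL^2(\lambda)} \geq \|F_j-G_j\|^2_{\rL^2(\lambda)}.$$
As $\mathbb{P}_p(W)>0$, we conclude that $F_j-G_j \to 0$ in measure. In particular $(G_j)$ is almost invariant.

Let $k$ be the element of Lemma \ref{root} with $k^\pm=c$. By \eqref{shadow}, $kD \subset T_c$. Thus $G_j$ is a function of $(h|_D,y)$, while $kG_j$ is a function of $(h|_{T_c},y)$. Under $m$, the pair $(h(o),h(c))$ has a positive density on $\R^2$, and it is independent of the increments on the edges other than $\{o,c\}$. So $m$ is equivalent to a product $m_1 \otimes m_2$ of probability measures on $\R^D \times \R^{T_c}$. Put $f_j=\int kG_j \rd m_2 \in \rL^\infty(Y)$. In $\rL^1(m_1 \otimes m_2 \otimes \eta)$ we have
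$$\|G_j-f_j\|_1 \leq \|G_j-kG_j\|_1 \to 0.$$
Hence $F_j-f_j \to 0$ in measure.
\end{proof}

\subsection{The phase transition}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{root} gives $\delta>0$. For $t>2\sqrt{2\delta}$, Proposition \ref{dissipative} gives a fundamental domain. As $X$ is nonatomic, this domain splits into two sets of positive measure, so the action is not ergodic.

For $0<t<2\sqrt{2\delta}$, apply Theorem \ref{strong} with $Y$ a point. It says that the Maharam extension is strongly ergodic, and in particular ergodic. So $\widehat{\alpha}^t$ is ergodic of type $\III_1$. It is also strongly ergodic, since an almost invariant sequence on $X$ lifts to one on $\Omega$. This proves the first line of the table and (ii).

For (i), let $0<t<t' \leq 2\sqrt{2\delta}<+\infty$ and choose $r>0$ with $t^2+r^2<8\delta<t'^2+r^2$. It is enough to show that $\widehat{\alpha}^{t'} \times \widehat{\alpha}^r$ has a fundamental domain and $\widehat{\alpha}^t \times \widehat{\alpha}^r$ has none. The addition map $X \times X \to X$ is equivariant, and it sends $\mu^s \otimes \mu^r$ to $\mu^{\sqrt{s^2+r^2}}$ for every $s>0$. For $s=t'$, we can thus pull back the fundamental domain of Proposition \ref{dissipative}.

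For $s=t$, put $\rho=\mu^t \otimes \mu^r$. By \eqref{RN} and Proposition \ref{branching}, applied with the parameter $\sqrt{t^2+r^2}$,
$$ \sum_{g \in \Gamma} \frac{\mathrm{d} g_*\rho}{\mathrm{d} \rho}(h,h')=\sum_{g \in \Gamma} e^{(h+h')(go)-(h+h')(o)}=+\infty \quad \text{almost everywhere.}$$
The integral of this sum over a fundamental domain $A$ would be $\sum_g \rho(g^{-1}A)=1$. So there is no fundamental domain.
\end{proof}

\end{document}
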